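\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage{amssymb,cite}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[]{On isoperimetric inequalities for $\delta'$-interactions and nonlocal perimeters in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded Lipschitz open set. For $\beta>0$, let $E_1(\beta,\Omega)$ be the lowest eigenvalue of the operator given by the form
\[
H^1(\RR^n\setminus\partial\Omega)\ni u\mapsto \int_{\RR^n\setminus\partial\Omega}|\nabla u|^2dx-\beta\int_{\partial\Omega}|u_+-u_-|^2d\sigma ,
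\]
where $u_\pm$ are the two traces of $u$. We prove that, for every $\beta$, the ball is the unique maximizer of $E_1(\beta,\Omega)$ among sets of given surface area. This is deduced from a geometric theorem: among all sets $A$ of finite measure and given perimeter, the ball maximizes the mean of $|A\setminus(A+h)|$ over $|h|=s$, for each $s>0$. Thus the ball maximizes every nonlocal perimeter with a non-negative radial kernel. As further consequences we obtain the best constant in the bound of the fractional perimeter by the classical one and, for $n\ge3$, the exact condition under which balls minimize a screened liquid drop energy for all volumes.
\end{abstract}

\maketitle

\section{Introduction}

A central question about Schr\"odinger operators with an attractive interaction on a hypersurface is how the shape of the hypersurface affects the binding \cite{Ex08}. The answer is best understood at strong coupling. For a $\delta$-interaction of strength $\beta$ on a smooth surface $S\subset\RR^3$, the eigenvalues behave as $-\beta^2/4+\mu_j+o(1)$, where $\mu_j$ are the eigenvalues of $-\Delta_S+K-M^2$ and $K$, $M$ are the Gauss and mean curvatures. For closed surfaces we refer to \cite{Ex08}. Surfaces with boundary were treated by Dittrich, Exner, K\"uhn and Pankrashkin \cite{DEKP}, and closed surfaces carrying a $\delta'$-interaction by Exner and Jex \cite{EJ}. The potential $K-M^2$ is non-positive, and the spheres are the only closed connected surfaces on which it vanishes identically. Any other such surface therefore binds more strongly than a sphere once $\beta$ exceeds a threshold depending on the surface. One would like to know whether the sphere is extremal at \emph{every} coupling, a question which asymptotic expansions cannot decide.

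In the plane the answer is positive. Among loops of given length, the circle maximizes the ground state energy for the $\delta$-interaction, by Exner, Harrell and Loss \cite{EHL}, and for the $\delta'$-interaction, by Lotoreichik \cite{Lot}. In three dimensions the statement for $\delta$ is false, since an elongated surface may have no bound state while the sphere of the same area has one; see Exner and Fraas \cite{EF}. For the one-sided model, the attractive Robin Laplacian, the ball is optimal at fixed surface area. This was proved in the plane in \cite{AFK}, for convex sets in \cite{BFNT}, and very recently in full generality by Zhao \cite{Zhao}. The $\delta'$-interaction couples an interior Robin problem to an exterior one, and for the latter the comparison with the ball fails when $n\ge3$ \cite{KL}. To our knowledge the $\delta'$-problem has been open in all dimensions $n\ge3$, even for convex surfaces. We solve it here with no restriction on the dimension, the topology or the coupling.

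We now state the results. Let $n\ge2$, let $\sigma$ be the $(n-1)$-dimensional Hausdorff measure, and let $\omega_n$ be the volume of the unit ball. For a bounded Lipschitz open set $\Omega\subset\RR^n$ and $\beta>0$ put
\[
h_\Omega(u,u)=\int_{\RR^n\setminus\partial\Omega}|\nabla u|^2dx-\beta\int_{\partial\Omega}|u_+-u_-|^2d\sigma,
\qquad u\in H^1(\Omega)\oplus H^1(\RR^n\setminus\overline\Omega),
\]
where $u_+$ and $u_-$ are the interior and exterior traces. This form is closed and semibounded, and the associated operator has essential spectrum $[0,\infty)$, see \cite{BEL}. The operator is the Laplacian with the interface condition $\partial_\nu u_+=\partial_\nu u_-=\beta(u_+-u_-)$. Since $h_\Omega(\chi_\Omega,\chi_\Omega)<0$, the bottom of its spectrum is a negative eigenvalue $E_1(\beta,\Omega)$. We write $G_\kappa$ for the convolution kernel of $(-\Delta+\kappa^2)^{-1}$, which is positive and radial.

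\begin{theorem}\label{thm-op}
Let $\Omega$ be as above and let $B$ be a ball with $\sigma(\partial B)=\sigma(\partial\Omega)$. Then for every $\beta>0$
\[
E_1(\beta,\Omega)\le E_1(\beta,B),
\]
with equality only if $\Omega$ is a ball. More precisely, if $R$ is the radius of $B$ and $E_1(\beta,B)=-\kappa^2$, $\kappa>0$, then
\begin{equation}\label{eq-quant}
E_1(\beta,\Omega)\le E_1(\beta,B)-\kappa^4\Big(\frac{|B|}{|\Omega|}-1\Big)\int_{|x|>2R}G_\kappa\,dx .
\end{equation}
\end{theorem}

The main work lies in a statement that involves no operator. Let $P(A)$ be the De Giorgi perimeter of a measurable set $A\subset\RR^n$, let $d\xi$ be the uniform probability measure on the unit sphere $\Sp\subset\RR^n$, and set
\[
g_A(s):=\int_{\Sp}\big|A\setminus(A+s\xi)\big|\,d\xi .
\]

\begin{theorem}\label{thm-geo}
Let $0<|A|<\infty$ and $P(A)<\infty$, and let $B$ be a ball with $P(B)=P(A)$. Then
\[
g_A(s)\le g_B(s)\quad\text{for all } s>0 .
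\]
\end{theorem}

For $n=3$ this says that $g_A(s)\le \frac14P(A)s-\frac{\pi}{12}s^3$ as long as $\pi s^2\le P(A)$. For $s$ at least the diameter of $B$, the theorem follows from the classical isoperimetric inequality, and it returns that inequality as $s\to\infty$. The new content concerns the smaller scales. Since each scale is treated separately, one can integrate against an arbitrary kernel.

\begin{cor}\label{cor-k}
Let $k\ge0$ be a radial function with $\int\min\{1,|x|\}k\,dx<\infty$, and let $P_k(A):=\int_A\int_{\RR^n\setminus A}k(x-y)\,dy\,dx$.

\textup{(a)} If $A$ and $B$ are as in Theorem~\ref{thm-geo} and $R$ is the radius of $B$, then
\[
P_k(A)\le P_k(B)-\big(|B|-|A|\big)\int_{|x|>2R}k\,dx .
\]
In particular, balls maximize $P_k$ at fixed perimeter. If the essential support of $k$ is unbounded, they are the only maximizers, up to null sets.

\textup{(b)} Let $n\ge3$, $k\in L^1(\RR^n)$ and $\gamma:=\frac{\omega_{n-1}}{n\omega_n}\int|x|k\,dx<\infty$. Balls minimize
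\[
P(A)+\int_A\int_Ak(x-y)\,dy\,dx
\]
at fixed volume, for every value of the volume, if and only if $\gamma\le1$.
\end{cor}

Note the direction of (a): at fixed \emph{volume}, rearrangement shows that the ball \emph{minimizes} $P_k$ for decreasing $k$. With a Gaussian kernel, (a) says that among bodies of given surface area and unit initial temperature, the ball has emitted the most heat at any given time. With $k=|x|^{-n-\alpha}$, $0<\alpha<1$, it shows that balls give the best constant in
\[
P_k(A)\le C\,P(A)^{\frac{n-\alpha}{n-1}};
\]
see \cite{DNRV} for the related problem of comparing two fractional perimeters. In the setting of (b), minimality of balls was proved for large volumes when $\gamma<1$, under further assumptions on $k$, in \cite{MP,GMP}. We know of no earlier proof of Theorem~\ref{thm-geo}, but we claim no priority for special cases of the corollary, such as particular kernels in the plane.

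To prove Theorem~\ref{thm-geo} we select a nearly worst counterexample $(A,s)$. Varying $A$ expresses the mean curvature at $x\in\partial A$ through the fraction of the sphere $\partial B(x,s)$ that lies in $A$. The same fraction bounds $g_A'(s)$ from above. A sharp lower bound for the mean curvature then shows that $g_A$ grows too slowly at $s$ for $(A,s)$ to be extremal. The use of a curvature bound on an extremal set goes back to Almgren \cite{Alm} and Kleiner \cite{Kle}. The bound we need is Willmore's inequality when $n=3$. We prove it in every dimension by the Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Cab}, in the form given to it for submanifolds by Brendle \cite{Bre}.

Section~\ref{s-first} derives Corollary~\ref{cor-k} and Theorem~\ref{thm-op} from Theorem~\ref{thm-geo}. The curvature bound is established in Section~\ref{s-curv}, and Theorem~\ref{thm-geo} in Section~\ref{s-comp}.

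\section{First steps}\label{s-first}

\subsection{Spherical caps and balls}

For a unit vector $e$, the variable $\xi\cdot e$ on $\Sp$ has the density
\[
\rho(t)=\frac{(n-1)\omega_{n-1}}{n\omega_n}(1-t^2)^{\frac{n-3}2},\quad -1<t<1 .
\]
For $c\in[-1,1]$ we put
\[
Z(c):=2\int_0^c\rho(t)\,dt,\qquad
Y(c):=\int_c^1t\rho(t)\,dt=\frac{\omega_{n-1}}{n\omega_n}(1-c^2)^{\frac{n-1}2}.
\]
The function $Z$ is an odd increasing bijection of $[-1,1]$, so $I:=Y\circ Z^{-1}$ is an even function on $[-1,1]$. Throughout the paper
\[
q:=1\ \text{ if } n=2,\qquad q:=2\ \text{ if } n\ge3 .
\]

\begin{lemma}\label{lem-cap}
\textup{(a)} If $C\subset\Sp$ has measure $m$, then $\int_C\xi\cdot e\,d\xi\le I(1-2m)$.

\textup{(b)} The function $I$ decreases on $[0,1]$. For any measurable function $z$ with values in $[-1,1]$ on a probability space one has $\int I(z)\le I\big(\|z\|_{L^q}\big)$.
\end{lemma}

\begin{proof}
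(a) Choose $c$ with $Z(c)=1-2m$. The cap $C_0=\{\xi\cdot e>c\}$ has measure $m$, and $\int_C(\xi\cdot e-c)\,d\xi\le\int_{C_0}(\xi\cdot e-c)\,d\xi$. Hence $\int_C\xi\cdot e\,d\xi\le Y(c)$.

(b) We have $I'(z)=-\frac12Z^{-1}(z)$, so $I$ is concave, and it decreases on $[0,1]$. For $n\ge3$ the function $Z$ is concave on $[0,1]$, so $Z^{-1}(z)/z$ is non-decreasing. Therefore $y\mapsto I(\sqrt y)$ is concave as well. Apply Jensen's inequality to $|z|^q$.
\end{proof}

To a perimeter value $P$ we always associate the radius $R$ defined by $P=n\omega_nR^{n-1}$, and we write $c:=s/(2R)$. Let $\Phi(P,s)$ be the value of $g_B(s)$ for the ball of perimeter $P$, with $\Phi(0,s):=0$. Slicing the intersection of two balls gives
\begin{equation}\label{eq-Phi}
\Phi(P,s)=2\omega_{n-1}\int_0^{\min\{s/2,R\}}(R^2-t^2)^{\frac{n-1}2}dt .
\end{equation}
This function is continuous, and it is strictly increasing in $P$ for $s>0$. For $c\ge1$ it equals $\omega_nR^n$. For $0<c<1$ differentiation yields
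\begin{equation}\label{eq-dPhi}
\partial_s\Phi=P\,Y(c),\qquad \partial_P\Phi=\frac{R\,Z(c)}{n-1}.
\end{equation}

Let $(T_sf)(x):=\int_\Sp f(x+s\xi)\,d\xi$ be the spherical mean. For a set $A$ of finite measure,
\begin{equation}\label{eq-g}
g_A(s)=\frac12\int_\Sp\big\|\chi_A(\cdot+s\xi)-\chi_A\big\|_{L^1}d\xi=|A|-\langle\chi_A,T_s\chi_A\rangle .
\end{equation}
Hence $g_A(s)$ is continuous in $s$, and
\begin{equation}\label{eq-lip}
\big|g_A(s)-g_{A'}(s)\big|\le|A\triangle A'| .
\end{equation}
Let $P(A)<\infty$. The isoperimetric inequality and the standard estimate $\|\chi_A(\cdot+h)-\chi_A\|_{L^1}\le\int_{\partial^*A}|h\cdot\nu|\,d\sigma$ give
\begin{equation}\label{eq-triv}
g_A(s)\le|A|\le\omega_nR^n,\qquad g_A(s)\le Y(0)\,sP(A)=2\omega_{n-1}R^nc .
\end{equation}

\subsection{Radial kernels}

Assume Theorem~\ref{thm-geo} for the rest of this section. We first prove Corollary~\ref{cor-k}. By Fubini's theorem,
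\[
P_k(A)=\int_{\RR^n}k(x)\,g_A(|x|)\,dx .
\]
We use Theorem~\ref{thm-geo} for $|x|\le2R$, and $g_A(|x|)\le|A|$, $g_B(|x|)=|B|$ for $|x|>2R$. This gives the inequality in (a). Uniqueness follows because $|A|<|B|$ unless $A$ is a ball up to a null set.

The functional in (b) equals $P(A)-P_k(A)+\|k\|_{L^1}|A|$. Set $\Phi_k(P):=\int k(x)\Phi(P,|x|)\,dx$. For $n\ge3$ we have $Z(\min\{c,1\})\le2\rho(0)c$, so $\partial_P\Phi\le Y(0)s$, and $\Phi_k$ is Lipschitz with constant $\gamma$. Let $\gamma\le1$, and let $B'$ be a ball with $|B'|=|A|$. Since $P(A)\ge P(B')$,
\[
P(A)-P_k(A)\ge P(A)-\Phi_k\big(P(A)\big)\ge P(B')-\Phi_k\big(P(B')\big)=P(B')-P_k(B').
\]
Now let $\gamma>1$. By \eqref{eq-Phi} and dominated convergence, $\Phi_k(P)/P\to\gamma$ as $P\to\infty$. On a large ball of perimeter $P$ the functional $P-P_k$ therefore takes the value $(1-\gamma+o(1))P$. On two sufficiently distant balls of half the volume it takes the smaller value $(1-\gamma+o(1))2^{1/n}P$. This proves (b).

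\subsection{Reduction of the spectral problem}

We now prove Theorem~\ref{thm-op}. For $\kappa>0$ consider
\[
W(\Omega):=\min_{w\in H^1(\RR^n)}\int_{\RR^n}\big(|\nabla w|^2+\kappa^2|\chi_\Omega-w|^2\big)dx .
\]
The minimizer is $w_\Omega=\kappa^2G_\kappa*\chi_\Omega$. Since $\kappa^2\int G_\kappa\,dx=1$, we have
\begin{equation}\label{eq-W}
W(\Omega)=\kappa^2\langle\chi_\Omega,\chi_\Omega-w_\Omega\rangle=\kappa^4P_{G_\kappa}(\Omega).
\end{equation}

Take $\kappa^2=-E_1(\beta,B)$, write $P:=\sigma(\partial B)$, and center $B$ at the origin. Let $v$ be a ground state for $B$. Define $V(x):=\pm\big(\int_\Sp|v(|x|\xi)|^2d\xi\big)^{1/2}$, with the plus sign in $B$ and the minus sign outside. Passing from $v$ to $V$ preserves the $L^2$-norm and does not increase the Dirichlet integral. By the triangle inequality it does not decrease the $L^2(\partial B)$-norm of the jump. Thus $V$ is a ground state. Its jump is a constant, which is non-zero because the energy is negative, and we normalize it to be $1$. Then $\chi_B-V\in H^1(\RR^n)$, and
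\[
0=h_B(V,V)+\kappa^2\|V\|^2\ge W(B)-\beta P .
\]

For $\Omega$ we use the trial function $u:=\chi_\Omega-w_\Omega$, whose jump is $1$. By \eqref{eq-W} and Corollary~\ref{cor-k}(a),
\[
h_\Omega(u,u)+\kappa^2\|u\|^2=W(\Omega)-\beta P\le W(\Omega)-W(B)\le-\kappa^4\big(|B|-|\Omega|\big)\int_{|x|>2R}G_\kappa\,dx .
\]
The Fourier transform of $u$ is that of $\chi_\Omega$ multiplied by $|p|^2/(|p|^2+\kappa^2)$, so $0<\|u\|^2\le|\Omega|$. The min-max principle now gives \eqref{eq-quant}. The last term in \eqref{eq-quant} vanishes only if $|\Omega|=|B|$, that is, only if $\Omega$ is a ball.

\section{A lower bound for the mean curvature}\label{s-curv}

For a hypersurface with unit normal $\nu$ and shape operator $L=D\nu$, we denote by $M:=\tr L/(n-1)$ the mean curvature. Thus $M=1/R$ on a sphere of radius $R$ with the outer normal. In this section $d:=n-1$ and $a:=d/(2n)$.

\subsection{An elementary inequality}

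\begin{lemma}\label{lem-elem}
For every $M\in\RR$,
\[
\int_{-1}^1\big(a(1-M^2)+tM\big)_+^d\,dt\le\frac1n .
\]
\end{lemma}

\begin{proof}
We may assume $M\ge0$. Write $b:=a(1-M^2)\le a$. Since $(1+1/d)^d\ge2$, we have
\begin{equation}\label{eq-a}
a^d\le2^{-n}.
\end{equation}
For fixed $b$, the integral $\int_{-1}^1(b+tM)^d_+dt$ is even and convex in $M$, hence non-decreasing for $M\ge0$. If $M\le b$, it is therefore at most $\int_{-1}^1(b+tb)^ddt=2^nb^d/n\le1/n$.

Let $M>b$. Then $M>0$ and the integral equals $(b+M)_+^n/(nM)$. We must show that
\[
\psi(M):=M^{1/n}-M-a(1-M^2)\ge0 .
\]
If $M\le a$, then $b+M\le2M\le M^{1/n}$ by \eqref{eq-a}, as required. To treat $M\ge a$, note that
\[
\psi(a)\ge a^{1/n}-2a\ge0,\qquad \psi(1)=\psi'(1)=0 .
\]
Moreover, $\psi''(M)=\frac dn\big(1-\frac1nM^{1/n-2}\big)$ changes sign only once, at a point $M_1<1$. On $[M_1,\infty)$ the function $\psi$ is convex and has a double zero, so it is non-negative. If $a<M_1$, then on $[a,M_1]$ it is concave and non-negative at both ends.
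\end{proof}

\subsection{Smooth surfaces with boundary}

\begin{prop}\label{prop-abp}
Let $S\subset\RR^n$, $n\ge3$, be a smooth compact oriented hypersurface with possibly empty boundary, and let $|\partial S|$ be the $(n-2)$-dimensional measure of the boundary. If $\sigma(S)\le n\omega_nR^{n-1}$, then
\[
\sigma(S)\le R^2\int_SM^2d\sigma+\frac{2n}{d^2}\,R\,|\partial S| .
\]
\end{prop}

\begin{proof}
By scaling we take $R=1$. The hypothesis passes to connected components and the conclusion is additive, so we may assume that $S$ is connected. Put $b:=a(1-M^2)+\mu$, with the constant $\mu$ chosen so that $d\int_Sb\,d\sigma=|\partial S|$. The assertion is equivalent to $\mu\ge0$.

By the choice of $\mu$, there is a smooth function $w$ on $S$ with $\Delta_Sw=d\,b$ whose outer conormal derivative on $\partial S$ equals $1$. Consider the map
\[
\Psi:S\times(-1,1)\to\RR^n,\qquad \Psi(x,t)=\nabla_Sw(x)+t\nu(x).
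\]
Its differential is block triangular, and its Jacobian is $|\det(D^2_Sw+tL)|$. Let $\Gamma$ be the set of $(x,t)$ at which $D^2_Sw+tL\ge0$.

For $|p|<1$ the function $w(x)-p\cdot x$ has a positive conormal derivative on $\partial S$, so it attains its minimum at an interior point $x$. With $t:=p\cdot\nu(x)$, the first and second order conditions at $x$ read $\Psi(x,t)=p$ and $(x,t)\in\Gamma$. Hence $\Psi(\Gamma)$ contains the open unit ball.

On $\Gamma$, the arithmetic-geometric mean inequality gives $\det(D^2_Sw+tL)\le(b+tM)_+^d$. By the area formula,
\[
\omega_n\le\int_S\int_{-1}^1\big(a(1-M^2)+\mu+tM\big)_+^d\,dt\,d\sigma .
\]
If $\mu<0$, then by Lemma~\ref{lem-elem} the inner integral is strictly less than $1/n$ at every point. This gives $\omega_n<\sigma(S)/n\le\omega_n$, which is impossible.
\end{proof}

\subsection{Boundaries of almost minimizers}\label{s-reg}

We call $A$ an \emph{almost minimizer} if $0<|A|<\infty$, $P(A)<\infty$, and there is $\Lambda$ such that
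\begin{equation}\label{eq-alm}
P(A)\le P(A')+\Lambda|A\triangle A'|\quad\text{for all $A'$ of finite measure.}
\end{equation}
We use the regularity theory for such sets, see \cite[Theorems 21.8, 21.11 and 28.1]{Mag}. After changing $A$ on a null set, the topological boundary $\Sigma:=\partial A$ has the following properties.
\begin{enumerate}
\item[(R1)] $\sigma(\Sigma)=P(A)$, and $\Sigma$ is the disjoint union of $\Sigma_\reg$ and a closed set $\Sigma_\sing$. Near each point of $\Sigma_\reg$ the set $A$ is, in suitable coordinates, the subgraph of a $C^1$-function $f$.
\item[(R2)] $\Sigma_\sing$ is empty for $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
\item[(R3)] $C^{-1}r^{n-1}\le\sigma\big(\Sigma\cap B(x,r)\big)\le Cr^{n-1}$ for $x\in\Sigma$ and $0<r<r_0$, with some $C,r_0>0$.
\end{enumerate}
By (R3) the set $\Sigma$ is compact, and so $A$ is bounded. Testing \eqref{eq-alm} with the subgraphs of $f+t\zeta$, $\zeta\in C_c^\infty$, shows that the distribution
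\[
M=-\frac1d\Div\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}
\]
is a function bounded by $\Lambda/d$. Since $\nabla f$ is locally bounded, the equation is locally uniformly elliptic, and difference quotients give $f\in H^2_{\rm loc}$. Below, $\|\cdot\|_q$ denotes the $L^q$-norm on $\Sigma$ with respect to the probability measure $\sigma/P(A)$.

\begin{prop}\label{prop-M}
If $A$ is an almost minimizer with $P(A)=n\omega_nR^{n-1}$, then $\|M\|_q\ge1/R$.
\end{prop}

\begin{proof}
For $n=2$ the set $\Sigma$ is a non-empty finite union of closed curves of class $H^2$. Hence $\int_\Sigma|M|\,d\sigma\ge2\pi=P(A)/R$.

Let $n\ge3$. We claim that for every $\eta\in C^\infty(\RR^n;[0,1])$ vanishing near $\Sigma_\sing$,
\begin{equation}\label{eq-eta}
\int_\Sigma\eta\,d\sigma\le R^2\int_\Sigma\eta M^2d\sigma+\frac{2n}{d^2}R\int_\Sigma|\nabla\eta|\,d\sigma .
\end{equation}
If $\Sigma$ is smooth near $\supp\eta$, apply Proposition~\ref{prop-abp} to $\Sigma\cap\{\eta\ge t\}$ for the regular values $t\in(0,1)$ of $\eta|_\Sigma$. Integration in $t$ and the coarea formula give \eqref{eq-eta}.

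In general, cover the compact set $\Sigma\cap\supp\eta\subset\Sigma_\reg$ by finitely many graph charts. In one chart after another, replace the graph function $f$ by $f+\zeta(f_\delta-f)$. Here $f_\delta$ is a mollification of $f$, and the cut-offs $\zeta$ are chosen so that the interiors of the regions $\{\zeta=1\}$ still cover $\Sigma\cap\supp\eta$. Each step makes the surface smooth over the interior of $\{\zeta=1\}$ and takes smooth points to smooth points. As $\delta\to0$, it changes $f$ arbitrarily little in $C^1\cap H^2$. The surface thus remains a graph of this class in the other charts, and its area and the three integrals in \eqref{eq-eta} change arbitrarily little. After the last step the surface is smooth near $\supp\eta$. Passing to the limit proves \eqref{eq-eta}.

If $\Sigma_\sing$ is empty, we take $\eta=1$. Otherwise, by (R2), for any $\delta>0$ we can cover $\Sigma_\sing$ by finitely many balls $B(x_i,r_i)$ with $x_i\in\Sigma$ and $\sum r_i^{n-2}<\delta$. Let $\eta=\prod\eta_i$, where $0\le\eta_i\le1$, $\eta_i=0$ on $B(x_i,r_i)$, $\eta_i=1$ outside $B(x_i,2r_i)$, and $|\nabla\eta_i|\le2/r_i$. By (R3),
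\[
\int_\Sigma\big(1-\eta+|\nabla\eta|\big)d\sigma=O(\delta).
\]
Letting $\delta\to0$ in \eqref{eq-eta}, we obtain $P(A)\le R^2\int_\Sigma M^2d\sigma$.
\end{proof}

\section{Comparison with the ball}\label{s-comp}

\subsection{Scheme of the proof}

We deduce Theorem~\ref{thm-geo} from three lemmata, whose proofs occupy the remaining subsections. Suppose that the theorem fails for a pair $(A_0,s_0)$. Then we can fix $\theta>1$ such that the functional
\[
J(A,s):=g_A(s)-\theta\,\Phi\big(P(A),s\big)
\]
satisfies $J_0:=J(A_0,s_0)>0$. The first lemma provides a nearly extremal pair.

\begin{lemma}\label{lem-sel}
There are constants $P_0>0$ and $0<c_1<c_2<1$ with the following property. For every $\varepsilon>0$ there exist an almost minimizer $A$ and $s>0$ such that $P(A)\ge P_0$, $c=s/(2R)\in[c_1,c_2]$, and
\begin{equation}\label{eq-ek}
J(A',s')\le J(A,s)+\varepsilon\big(|A\triangle A'|+|s-s'|\big)
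\end{equation}
whenever $|A'|<\infty$, $P(A')\le P(A)+1$ and $0\le s'\le s$.
\end{lemma}

The other two lemmata apply to any almost minimizer $A$, normalized as in Subsection~\ref{s-reg}, and to any $s>0$. They show that the single function
\[
z:=1-2\,T_s\chi_A,\qquad -1\le z\le1,
\]
controls the variation of $g_A(s)$ both in $s$ and in $A$.

\begin{lemma}\label{lem-s}
The function $z$ is continuous outside a countable set. The derivative $g_A'(s)$ exists, and
\[
g_A'(s)\le\int_\Sigma I(z)\,d\sigma .
\]
\end{lemma}

\begin{lemma}\label{lem-A}
In a chart where $A$ is the subgraph of $f$, let $A_t$ be obtained by replacing $f$ with $f+t\zeta$, $\zeta\in C_c^\infty$. Then
\[
\frac{d}{dt}\Big|_{t=0}g_{A_t}(s)=\int z\big(y,f(y)\big)\zeta(y)\,dy .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-geo}]
Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq-eps}
\varepsilon<(\theta-1)\min\big\{Z(c_1),\,P_0Y(c_2)\big\}.
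\end{equation}
Take $(A,s)$ from Lemma~\ref{lem-sel} and write $P:=P(A)$.

We first vary the set. For the sets $A_t$ of Lemma~\ref{lem-A},
\[
|A_t\triangle A|=|t|\int|\zeta|\,dy,\qquad \frac{d}{dt}\Big|_{t=0}P(A_t)=(n-1)\int M\zeta\,dy .
\]
Insert $(A_t,s)$ into \eqref{eq-ek} and let $t\to0$ from both sides. By Lemma~\ref{lem-A} and \eqref{eq-dPhi},
\[
\Big|\int\big(z-\theta RZ(c)M\big)\zeta\,dy\Big|\le\varepsilon\int|\zeta|\,dy .
\]
Hence $|z-\theta RZ(c)M|\le\varepsilon$ almost everywhere on $\Sigma$. Proposition~\ref{prop-M} and \eqref{eq-eps} yield
\[
\|z\|_q\ge\theta Z(c)-\varepsilon\ge Z(c).
\]
Combining this with Lemma~\ref{lem-s} and Lemma~\ref{lem-cap}(b), we get
\begin{equation}\label{eq-up}
g_A'(s)\le P\,I\big(\|z\|_q\big)\le P\,I\big(Z(c)\big)=P\,Y(c).
\end{equation}

Next we vary the scale. Insert $(A,s')$ into \eqref{eq-ek} and let $s'\uparrow s$. By \eqref{eq-dPhi} and \eqref{eq-eps},
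\[
g_A'(s)\ge\theta P\,Y(c)-\varepsilon>P\,Y(c).
\]
This contradicts \eqref{eq-up}.
\end{proof}

\subsection{Proof of Lemma \ref{lem-sel}}

Consider any pair $(A,s)$ with $|A|<\infty$, $P(A)<\infty$, $0\le s\le s_0$ and $J(A,s)\ge J_0$. Then $s>0$ and $P(A)>0$. Put $F(c):=\int_0^{\min\{c,1\}}(1-t^2)^{(n-1)/2}dt$, so that $\Phi=2\omega_{n-1}R^nF(c)$ and $\omega_n=2\omega_{n-1}F(1)$. Since $g_A(s)>\theta\Phi$, the bounds \eqref{eq-triv} imply
\[
\theta F(c)<\min\{c,F(1)\}.
\]
We have $F(c)/c\to1$ as $c\to0$, and $\theta>1$. So this inequality confines $c$ to an interval $[c_1,c_2]\subset(0,1)$ depending only on $\theta$ and $n$. It follows that $R\le s_0/(2c_1)$. Moreover, $\omega_nR^n\ge g_A(s)\ge J_0$. Thus $P_0\le P(A)\le P_1$, with positive constants $P_0$, $P_1$ independent of the pair.

Let $\cX$ be the set of pairs $(A,s)$ with $|A|<\infty$, $P(A)\le P_1+1$ and $0\le s\le s_0$, where sets differing by a null set are identified. We equip $\cX$ with the metric $|A\triangle A'|+|s-s'|$. The perimeter is lower semicontinuous in $L^1$, so $\cX$ is complete. By \eqref{eq-lip} and the continuity and monotonicity of $\Phi$, the functional $J$ is upper semicontinuous on $\cX$. It is bounded from above by \eqref{eq-triv}. Also $(A_0,s_0)\in\cX$.

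Ekeland's variational principle \cite{Eke} now gives, for each $\varepsilon>0$, a point $(A,s)\in\cX$ such that $J(A,s)\ge J_0$ and \eqref{eq-ek} holds for all $(A',s')\in\cX$. By the first paragraph, $c\in[c_1,c_2]$ and $P_0\le P(A)\le P_1$. In particular, all competitors named in the lemma belong to $\cX$.

It remains to check \eqref{eq-alm}, and only sets with $P(A')<P(A)$ need to be considered. The function $\Phi(\cdot,s)$ is continuous and strictly increasing on $[0,P(A)]$, and by \eqref{eq-dPhi} it has a positive derivative at $P(A)$. Hence there is $\lambda>0$, independent of $A'$, such that
\[
\lambda\big(P(A)-P(A')\big)\le\theta\Phi\big(P(A),s\big)-\theta\Phi\big(P(A'),s\big).
\]
By \eqref{eq-ek} and \eqref{eq-lip}, the right-hand side is at most $(1+\varepsilon)|A\triangle A'|$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem-s}}

Let $N$ be the set of $x\in\RR^n$ with $\sigma\big(\partial B(x,s)\cap\Sigma\big)>0$. Two distinct spheres meet in a $\sigma$-null set, and $\sigma(\Sigma)<\infty$, so $N$ is countable. If $x\notin N$, then $\chi_A$ is constant near $x+s\xi$ for almost every $\xi$. By dominated convergence, the functions
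\[
(y,r)\mapsto (T_r\chi_A)(y)\qquad\text{and}\qquad U(y,r):=\int_\Sp\chi_A(y+r\xi)\,\xi\,d\xi
\]
are continuous at $(x,s)$. This proves the first assertion.

For $\varphi\in C_c^\infty(\RR^n)$, the divergence theorem gives
\[
\langle\chi_A,T_{s'}\varphi\rangle-\langle\chi_A,T_s\varphi\rangle=\int_s^{s'}\!\int_\Sigma\int_\Sp\varphi(x+r\xi)\,\xi\cdot\nu(x)\,d\xi\,d\sigma(x)\,dr ,
\]
where $\nu$ is the outer normal. Let $\varphi$ run through mollifications of $\chi_A$. They converge to $\chi_A$ in $L^2$, and boundedly at every point outside the Lebesgue null set $\Sigma$. In view of \eqref{eq-g}, the limit reads
\[
g_A(s')-g_A(s)=-\int_s^{s'}\!\int_\Sigma U(x,r)\cdot\nu(x)\,d\sigma(x)\,dr .
\]
Since $\sigma(N)=0$, the inner integral is continuous at $r=s$. Therefore
\[
g_A'(s)=-\int_\Sigma U(x,s)\cdot\nu(x)\,d\sigma(x).
\]
Finally, apply Lemma~\ref{lem-cap}(a) with $e=-\nu(x)$ and $C=\{\xi:x+s\xi\in A\}$. The measure of $C$ is $(T_s\chi_A)(x)$, so $-U(x,s)\cdot\nu(x)\le I\big(z(x)\big)$.\hfill$\square$

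\subsection{Proof of Lemma \ref{lem-A}}

Put $v_t:=\chi_{A_t}-\chi_A$. By \eqref{eq-g} and the symmetry of $T_s$,
\begin{equation}\label{eq-var}
g_{A_t}(s)-g_A(s)=\int_{\RR^n}z\,v_t\,dx-\langle v_t,T_sv_t\rangle .
\end{equation}
The first term on the right equals $\int\int_{f(y)}^{f(y)+t\zeta(y)}z(y,\tau)\,d\tau\,dy$. The function $z$ is bounded, and by Lemma~\ref{lem-s} it is continuous at $(y,f(y))$ for almost every $y$. This term is therefore
\[
t\int z\big(y,f(y)\big)\zeta(y)\,dy+o(t).
\]

It remains to show that the last term in \eqref{eq-var} is $o(t)$. Since $v_t$ takes only the values $0$ and $\pm1$, we have $\|v_t\|_{L^2}^2=\|v_t\|_{L^1}\le C|t|$, and consequently $\|\widehat v_t\|_{L^\infty}\le C|t|$. The operator $T_s$ is a Fourier multiplier with the symbol $m_s(p)=\int_\Sp e^{isp\cdot\xi}d\xi$. This symbol is bounded by $1$ and tends to zero as $|p|\to\infty$, because $n\ge2$. Splitting the frequencies at $|p|=r$, we find
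\[
\big|\langle v_t,T_sv_t\rangle\big|\le C'r^nt^2+C|t|\sup_{|p|\ge r}|m_s(p)| .
\]
Divide by $|t|$, let $t\to0$, and then let $r\to\infty$.\hfill$\square$

\end{document}
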